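\documentclass{amsart}
\usepackage{amssymb,mathrsfs,microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}{Conjecture}

\newcommand{\CC}{\mathscr C}
\newcommand{\MM}{\mathbf M}
\newcommand{\FO}{\textsf{FO}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\sh}{sh}

\title{A dichotomy for FO-limits of arbitrary classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a dichotomy for every class of finite structures in a countable signature. Either each \FO-convergent sequence of unary expansions has a limit on a standard probability space in which all formulas define Lebesgue measurable sets, or a single formula produces every graphon on a positive fraction of the elements. Our main theorem identifies the first alternative for graphs: it holds exactly when boundedly many flips make all balls of any given radius small. The class need not be hereditary, sparse, or monadically NIP, and it may consist of a single sequence. The flip-separability of monadically NIP classes follows by allowing all vertex weights.
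\end{abstract}

\maketitle

\section{Introduction}

Structural limits were introduced by Ne\v set\v ril and Ossona de Mendez \cite{NO12} as a common framework for dense and sparse graph limits. Write $\langle\varphi,\MM\rangle$ for the proportion of tuples of a finite structure $\MM$ that satisfy $\varphi$. A sequence $(\MM_n)$ is \emph{\FO-convergent} if $\langle\varphi,\MM_n\rangle$ converges for each first-order formula $\varphi$. One would like the limiting values to be the measures of the sets defined in a single structure on a probability space. Such a structure is a \emph{modeling} if the space is standard Borel and all definable sets are Borel. We call it a \emph{Lebesgue modeling} if the space is standard Borel and each formula defines a set that is measurable for the completed product measure. Thus every modeling is a Lebesgue modeling.

Such a limit need not exist. A dense random graph converges to the constant graphon $1/2$, which is not the indicator function of a set. In general this randomness may be hidden, and become visible only through a formula. That is why a monotone class of graphs admitting modeling limits must be nowhere dense \cite{NO20}. In the positive direction, Braunfeld, Ne\v set\v ril and Ossona de Mendez \cite{BNO} constructed modeling limits for monadically stable classes. They conjectured that all unary expansions of a class admit modeling limits exactly when the class is monadically NIP \cite[Conjecture~3]{BNO}.

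The known structure theorems behind such constructions say that a graph can be broken locally into small pieces. Graphs from a nowhere dense class have only small balls after boundedly many vertices are deleted \cite{NO16,NO19}. Bonnet et al.\ \cite{Sep}, building on the flip-breakability theorem of Dreier, M\"ahlmann and Toru\'nczyk \cite{DMT}, proved the analogue for monadically NIP classes, with flips in place of deletions. These hypotheses constrain every part of a graph, however small. They fail for sequences as simple as the hypercubes, whose balls are already small.

We show that no hypothesis is needed: \emph{every} class of graphs either breaks into small pieces in this way or hides all dense graphs on a positive fraction of its vertices.

A \emph{weighted structure} is a finite structure with a probability measure $\mu$ on its domain. An unweighted structure carries the uniform measure. A \emph{colored formula} may use finitely many new unary predicates, and a \emph{coloring} is an interpretation of them.

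\begin{definition}\label{def:wild}
A class $\CC$ of weighted structures is \emph{wild} if there are a colored formula $\psi(x,y)$ and $\alpha>0$ with the following property. For every $n$ and every graph $F$ on $[n]$, some coloring of some member of $\CC$ has disjoint sets $C_1,\dots,C_n$, each of measure at least $\alpha/n$, such that
\[
\psi(x,y)\iff ij\in E(F)\qquad\text{for all }x\in C_i,\ y\in C_j.
\]
Otherwise $\CC$ is \emph{tame}.
\end{definition}

A \emph{$k$-flip} of a graph is obtained by partitioning the vertices into at most $k$ parts and complementing adjacency between some pairs of parts and inside some parts.

\begin{definition}\label{def:sep}
A class $\CC$ of weighted graphs is \emph{separable} if for all $r\in\mathbb N$ and $\eps>0$ there is $k$ such that every $G\in\CC$ has a $k$-flip in which each ball of radius $r$ has measure at most $\eps$ or is a single vertex.
\end{definition}

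\begin{theorem}\label{thm:main}
A class of weighted graphs is tame if and only if it is separable.
\end{theorem}

The same dividing line governs the existence of limit objects, in every signature.

\begin{theorem}\label{thm:limit}
Let $\CC$ be any class of finite structures in a countable signature. The following are equivalent.
\begin{enumerate}
\item Every \FO-convergent sequence of expansions of members of $\CC$ by countably many unary predicates has a Lebesgue modeling as a limit.
\item For every colored formula $\varphi(x_1,\dots,x_p)$ and $\eps>0$ there is $k$ such that every coloring of every $\MM\in\CC$ has a partition into at most $k$ parts for which $\varphi(\MM)$ differs from a union of products of parts in at most $\eps|M|^p$ tuples.
\item The class $\CC$ is tame.
\end{enumerate}
If these fail, there are a colored formula $\psi(x,y)$ and $\alpha>0$ such that every graphon is a limit of graphs defined by $\psi$ on subsets of measure at least $\alpha$ of members of $\CC$.
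\end{theorem}

Hence there is no intermediate behavior. Once some formula, of any arity, fails to be approximable by boxes, one binary formula produces every graphon. For graphs the two theorems give a purely combinatorial criterion.

\begin{corollary}\label{cor:graphs}
A class of graphs satisfies condition~(1) of Theorem~\ref{thm:limit} if and only if it is separable.
\end{corollary}

For sparse graphs this criterion becomes the notion of quasi-residuality from \cite{NO19}. A class is \emph{quasi-residual} if, for all $r$ and $\eps>0$, deleting boundedly many vertices from each member $G$ leaves no ball of radius $r$ with more than $\eps|G|$ vertices.

\begin{corollary}\label{cor:sparse}
A class of graphs with no $K_{t,t}$ subgraph is tame if and only if it is quasi-residual.
\end{corollary}

A class is monadically NIP when no colored formula defines all finite graphs on subsets of its members \cite{BS}. Equivalently, the class of \emph{all} weightings of its members is tame. For such classes of weightings, Theorem~\ref{thm:main} gives a new proof of the flip-separability theorem of \cite{Sep}. The earlier proof uses flip-breakability and bounded VC-dimension, and the recent decomposition theorem of \cite{DMPT} uses almost linear neighborhood complexity. None of these properties follows from tameness for a given measure. For example, substitute an arbitrary graph of order $n$ for each vertex of a half-graph of order $2n$. The resulting class is separable, although it contains every graph as an induced subgraph.

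Theorem~\ref{thm:limit} answers the Lebesgue version of the question behind \cite[Conjecture~3]{BNO}, and the hypercubes show that the answer is strictly weaker than monadic NIP. In particular, tameness is necessary for the existence of Borel modelings in all unary expansions. The limits that we construct are only Lebesgue measurable, so we neither prove the Borel existence statement of that conjecture nor recover the Borel conclusion of \cite{BNO}.

\subsection{Proof sketch and structure of the paper}
The main task is to separate a tame class. We work in an ultraproduct in which all balls of radius $r$ already have infinitesimal measure, and we increase the typical distance by one. The \emph{shadow} of a set is its $r$-neighborhood. Single vertices have negligible shadows, so the shadow of a set can be adjusted continuously by passing to subsets. Many disjoint, uniformly definable sets with large shadows would then let us draw any graph on a set of positive measure. It follows that a definable family of small rectangles covers few pairs. These two facts, proved in Section~\ref{sec:shadows} after the preliminaries of Section~\ref{sec:prelim}, are our only uses of tameness.

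In Section~\ref{sec:reps} we compare two vertices by the measure of the shadow of the symmetric difference of their neighborhoods. This pseudometric is totally bounded. To iterate the argument we need more: each vertex must select a nearby representative by a formula that does not depend on the precision. Two random samples achieve this, because almost no pair of points can both distinguish infinitely many vertices from one another. Flipping each vertex against its representative leaves only connections that are covered by small rectangles. This proves Theorem~\ref{thm:main} in Section~\ref{sec:sep}. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}, and Section~\ref{sec:conc} contains further questions.

Defining flips through adjacency to a small set goes back to \cite{LCW}, and imitating neighborhoods by boundedly many sample vertices is an idea of \cite{DMT}. The case analysis in Lemma~\ref{lem:tb} is the familiar one for indiscernible sequences. In Section~\ref{sec:limit}, the passage from binary slices to boxes follows the theme of \cite{LS,CT}, an ultrafilter settles the exceptional tuples as in \cite{Petrov}, and the obstruction to the existence of a limit is that of \cite{NO20}.

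\section{Preliminaries}\label{sec:prelim}

\subsection{Ultraproducts}
Let $\MM$ be the ultraproduct of weighted structures $(\MM_n,\mu_n)$ along a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$. A set $A\subseteq M^p$ is \emph{internal} if it is an ultraproduct of sets $A_n\subseteq M_n^p$. Its measure $\mu(A)$ is the class of $(\mu_n^{\otimes p}(A_n))_n$ in the ordered field $\mathbb R^{\mathbb N}/\mathcal U$. We call $A$ \emph{null} if $\mu(A)$ is smaller than every positive real. We do not take standard parts, so sets defined by inequalities between measures are internal. Integers and finite sets are always standard, and $\alpha,\beta,\gamma,\delta,\eps,\eta$ denote positive reals.

We use two standard principles; see \cite{Gold}.
\begin{itemize}
\item \emph{Transfer.} By \L o\'s's theorem, finite probability theory applies to internal sets. This includes Fubini's theorem and the inequalities of Markov and Chebyshev for independent $\mu$-random elements. Witnesses can be chosen by internal functions. A nonempty internal family of subsets of $M$ has a member of largest measure.
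\item \emph{Saturation.} Countably many internal conditions, on at most countably many elements or internal sets, can be satisfied simultaneously if every finite subfamily can.
\end{itemize}

Colorings of $\MM$ are required to be internal. A relation is \emph{definable} if a colored formula defines it under some coloring. To \emph{mark} an internal set, for instance a finite set, is to name it by one new color. By transfer, a class is wild as soon as the property in Definition~\ref{def:wild} holds in an ultraproduct of its members.

\subsection{Flips and locality}
A $k'$-flip of a $k$-flip is a $kk'$-flip. Deleting all edges incident with $s$ given vertices is an $(s+2^s)$-flip. A graph is definable without quantifiers in any of its flips once the parts are marked, so Gaifman's locality theorem \cite{Gaif} gives the following.

\begin{fact}\label{fact:local}
For every colored formula $\psi(x,y)$ there is $r$, and for every $k$ there is $K$, with the following property. If $H$ is a $k$-flip of a colored graph $G$, then $V(G)$ has a partition into at most $K$ parts such that, for $x,y$ at distance greater than $r$ in $H$, the truth of $\psi(x,y)$ in $G$ depends only on the parts containing $x$ and $y$.
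\end{fact}

\subsection{Graphons}
We need three standard facts; see \cite{CGW,Lov}.

\begin{fact}\label{fact:graphon}
\begin{enumerate}
\item Every graphon is the limit of a sequence of graphs $F_n$ on $[n]$. Replacing all vertices of a graph by independent sets of one size preserves its homomorphism densities.
\item There are graphs $F_n$ on $[n]$, with adjacency matrices $(a_{ij})$, such that $\sum_{i,j}f(i)g(j)(a_{ij}-\frac12)=o(n^2)$ uniformly over $f,g\colon[n]\to[0,1]$.
\item A symmetric measurable $[0,1]$-valued kernel on a probability space with edge density $1/2$ and $4$-cycle density $1/16$ equals $1/2$ almost everywhere.
\end{enumerate}
\end{fact}

\section{Shadows in tame ultraproducts}\label{sec:shadows}

In this section and the next, $\MM$ is an ultraproduct of members of a tame class. For $S\subseteq M^2$ we write $S(u)=\{x:(x,u)\in S\}$. We call $S$ \emph{thin} if every $S(u)$ is null. The \emph{shadow} of an internal set $U$, with respect to $S$, is
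\[
\sh(U)=\bigcup_{u\in U}S(u).
\]

\begin{lemma}\label{lem:shadows}
For all colored formulas $S(x,u)$ and $\theta(u,v)$, every $\eps>0$ and every $\ell\geq1$, there is $k$ with the following property. Under no coloring that makes $S$ thin is there a set $P$ of $k$ elements such that the sets $U_v=\{u:\theta(u,v)\}$, for $v\in P$, satisfy:
\begin{enumerate}
\item $\mu(\sh(U_v))\geq\eps$ for every $v\in P$;
\item no element lies in more than $\ell$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\ell=1$, and suppose that arbitrarily large such sets $P$ exist. Fix $n$. A family of sets of measure at least $\eps$ with pairwise null intersections has at most $1/\eps$ members. By Ramsey's theorem we can therefore find $P=\{v_1,\dots,v_n\}$ such that the shadows of the disjoint sets $U_i=U_{v_i}$ have pairwise non-null intersections. Mark $P$.

We claim that every irreflexive binary relation $Q$ on $P$ is defined, under a suitable coloring, by one formula depending only on $S$ and $\theta$. For each $e=(v_i,v_j)\in Q$, choose $x_e$ independently according to $\mu$ conditioned on $\sh(U_i)\cap\sh(U_j)$. As internal functions of $x_e$, choose $u_e\in U_i$ and $u'_e\in U_j$ with $x_e\in S(u_e)\cap S(u'_e)$. The relation $S$ is thin and we conditioned on non-null sets. So, except with infinitesimal probability,
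\[
x_f\notin S(u_e)\cup S(u'_e)\qquad\text{for all }e\neq f\text{ in }Q.
\]
Fix such a choice and mark $X=\{x_e:e\in Q\}$, $A=\{u_e:e\in Q\}$ and $A'=\{u'_e:e\in Q\}$. If $x_f\in S(u_e)\cap S(u'_{e'})$, then $e=e'=f$. As the sets $U_i$ are disjoint,
\[
(v_i,v_j)\in Q\iff X\cap\sh(A\cap U_i)\cap\sh(A'\cap U_j)\neq\emptyset.
\]
This proves the claim.

Next choose internal sets $U'_i\subseteq U_i$ successively so that
\[
C_i=\sh(U'_i)\setminus\bigcup_{j<i}\sh(U'_j)
\quad\text{satisfies}\quad
\frac{\eps}{2n}\leq\mu(C_i)<\frac{\eps}{n}.
\]
This is possible because the choice $U_i'=U_i$ would give measure at least $\eps/n$, while each element of $U_i$ contributes a null set. Explicitly, take the shortest initial segment of an internal enumeration of $U_i$ that gives measure at least $\eps/(2n)$.

Mark $U'=\bigcup_iU'_i$, and use the claim to define the order $v_1<\dots<v_n$. Then $x\in C_i$ exactly when $v_i$ is the least $v\in P$ with $x\in\sh(U'\cap U_v)$. Given a graph $F$ on $[n]$, use the claim again to define its edge relation on $P$. We obtain a formula $\psi$, independent of $n$ and $F$, as in Definition~\ref{def:wild} with $\alpha=\eps/2$. This contradicts tameness.

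Now let $\ell$ be arbitrary and let $P$ satisfy (1) and (2). Choose $P'\subseteq P$ uniformly at random. For $v\in P'$, let $U^\circ_v$ consist of the elements of $U_v$ that lie in no $U_w$ with $w\in P'\setminus\{v\}$. Given $x\in\sh(U_v)$, fix $u\in U_v$ with $x\in S(u)$. With probability at least $2^{-\ell}$ we have $v\in P'$ and $u\in U_v^\circ$. Put $\eps'=2^{-\ell-1}\eps$. For some $P'$ we thus have
\[
\sum_{v\in P'}\mu(\sh(U^\circ_v))\geq2\eps'|P|,
\]
so at least $\eps'|P|$ summands are at least $\eps'$. The sets $U_v^\circ$ are disjoint, and they are defined by a fixed formula once $P'$ is marked. The case $\ell=1$ now bounds $|P|$.
\end{proof}

\begin{lemma}\label{lem:rect}
For all colored formulas $S(x,u)$ and $S'(y,u)$ and every $\gamma>0$, there is $\delta>0$ such that the following holds under every coloring. If $U$ is internal and $\mu(S(u)),\mu(S'(u))\leq\delta$ for all $u\in U$, then
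\[
\mu\Bigl(\bigcup_{u\in U}S(u)\times S'(u)\Bigr)\leq\gamma.
\]
\end{lemma}

\begin{proof}
Treat $U$ as a color, and modify the formulas so that $S(u)=S'(u)=\emptyset$ for $u\notin U$. If the lemma fails, saturation gives a coloring for which $S$ and $S'$ are thin and $\Gamma=\bigcup_uS(u)\times S'(u)$ has measure greater than $\gamma$. The set $Y=\{y:\mu(\Gamma(y))\geq\gamma/2\}$ has measure at least $\gamma/2$. Choose an internal function $u(x,y)$ on $\Gamma$ with $x\in S(u(x,y))$ and $y\in S'(u(x,y))$.

Given $k$, choose $y_1,\dots,y_k$ independently according to $\mu$ conditioned on $Y$, and put
\[
U_i=\{u: y_i\in S'(u)\text{ and }y_j\notin S'(u)\text{ for all }j\neq i\}.
\]
Take shadows with respect to $S$. If $x\in\Gamma(y_i)\setminus\sh(U_i)$, then $y_j\in S'(u(x,y_i))$ for some $j\neq i$. Given $x$ and $y_i$, this has probability at most $k\max_u\mu(S'(u))/\mu(Y)$, which is infinitesimal. Hence for some choice we have $\mu(\sh(U_i))\geq\gamma/4$ for all $i$. In particular the $y_i$ are distinct. The sets $U_i$ are disjoint, and $U_i$ is defined from $y_i$ by a fixed formula once $\{y_1,\dots,y_k\}$ is marked. For large $k$ this contradicts Lemma~\ref{lem:shadows}.
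\end{proof}

\section{Definable representatives}\label{sec:reps}

Fix definable relations $S,N\subseteq M^2$, with $S$ thin, and put
\[
Z(v,w)=\sh\bigl(N(v)\sd N(w)\bigr),\qquad D(v,w)=\mu(Z(v,w)).
\]
We have $Z(v,w)\subseteq Z(v,c)\cup Z(c,w)$, so $D$ satisfies the triangle inequality. An \emph{$\eps$-net} is a set $C$ such that every $v\in M$ has $D(v,c)\leq\eps$ for some $c\in C$. The goal of this section is the following.

\begin{theorem}\label{thm:reps}
There is a colored formula $\rho(v,c)$, depending only on the formulas defining $S$ and $N$, with the following property. For every $\delta>0$, under some extension of the given coloring, $\rho$ defines a map $v\mapsto v^*$ with finite range such that $D(v,v^*)\leq\delta$ for all $v\in M$.
\end{theorem}

We first find the representatives, without regard to definability.

\begin{lemma}\label{lem:tb}
For every $\eps>0$ there is a finite $\eps$-net.
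\end{lemma}

\begin{proof}
Otherwise there are $v_1,v_2,\dots$ with $D(v_i,v_j)>\eps$ for $i\neq j$. Say that $u$ \emph{spells} the word $a_1\cdots a_n\in\{0,1\}^n$ on $i_1<\dots<i_n$ if $u\in N(v_{i_j})$ exactly when $a_j=1$. By Ramsey's theorem and saturation, we may assume that the existence of an element spelling a given word does not depend on the indices. Let $\mathcal L$ be the set of words that are spelled. It is closed under taking subsequences. In each of three cases we take $P=\{v_1,\dots,v_k\}$ and reach a contradiction for large $k$.

\smallskip
\emph{Case 1: for some $n$, neither $1^n0^n$ nor $0^n1^n$ is in $\mathcal L$.}
A word in which both letters occur at least $2n$ times contains one of these two words as a subsequence. Mark the set $R$ of elements that lie in $N(v)$ for at least $2n$ elements $v\in P$, and put $U_v=N(v)\sd R$. Each element lies in fewer than $2n$ of the sets $U_v$ with $v\in P$. Since $N(v)\sd N(w)\subseteq U_v\cup U_w$, all but at most one of these sets have a shadow of measure at least $\eps/2$. This contradicts Lemma~\ref{lem:shadows}.

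\smallskip
\emph{Case 2: Case 1 fails, and some word, say of length $n$, is not in $\mathcal L$.}
Complementing $N$ does not change $D$, so we may assume that $1^m0^m\in\mathcal L$ for all $m$. For each $j\leq k$ choose an element spelling $1^j0^{k-j}$ on $P$, and mark the set of these elements. Then $i\leq j$ if and only if every marked element of $N(v_j)$ lies in $N(v_i)$. Hence, for $i<k$, the set $N(v_i)\sd N(v_{i+1})$ is defined from $v_i$ by a formula independent of $k$. Its shadow has measure greater than $\eps$. Each element lies in fewer than $2n$ of these sets, since a word with $2n$ changes of letter contains all words of length $n$. Again this contradicts Lemma~\ref{lem:shadows}.

\smallskip
\emph{Case 3: every word is in $\mathcal L$.}
Define the \emph{trace} of $u$ and the \emph{profile} of $x$ by
\[
t(u)=\{v\in P:u\in N(v)\},\qquad \tau(x)=\{t(u):x\in S(u)\}.
\]
Equality of profiles partitions $M$ into finitely many internal classes.

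Every family of products $A\times A'$ of two classes is defined by a pair of formulas independent of $k$. To see this, index the family as $(A_j\times A'_j)_{j\in J}$, with $J$ a finite set of integers greater than $k$. For $t\subseteq P$ and $j\in J$, choose $w_{t,j}$ of trace $t$ that lies in $N(v_j)$ and in no $N(v_i)$ with $i\in J\setminus\{j\}$. Mark the set $Q$ of those $w_{t,j}$ for which $t$ belongs to the profile of $A_j$. Then
\[
x\in A_j\iff\{t(u):x\in S(u)\}=\{t(w):w\in Q\cap N(v_j)\}.
\]
The right side is a fixed first-order condition on $x$ and $v_j$, since equality of traces is definable once $P$ is marked. The sets $A'_j$ are treated in the same way.

Take $\delta$ from Lemma~\ref{lem:rect} for these formulas and $\gamma=\eps^2$. It does not depend on $k$. Let $L$ be the union of the classes of measure at most $\delta$. Applying that lemma to all products of two such classes gives $\mu(L)\leq\eps$.

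Call a trace $t$ \emph{heavy} if the shadow of $\{u:t(u)=t\}$ has measure at least $\delta$. These sets are disjoint, and each is defined from any one of its elements by a fixed formula. By Lemma~\ref{lem:shadows}, the number of heavy traces is at most some $b$ independent of $k$. If $x\notin L$, then every $t\in\tau(x)$ is heavy, because its shadow contains the whole class of $x$. For $k>2^b$, two distinct $v,w\in P$ belong to the same heavy traces. Then $Z(v,w)\subseteq L$, contradicting $D(v,w)>\eps$.
\end{proof}

For a finite set $X$, write $v\equiv_Xw$ if $X\cap Z(v,w)=\emptyset$, and abbreviate $\equiv_{\{x\}}$ to $\equiv_x$. This is an equivalence relation, defined by a fixed formula once $X$ is marked. It may have infinitely many classes. Call $X$ \emph{$\delta$-faithful} if $v\equiv_Xw$ implies $D(v,w)\leq\delta$ for all $v,w\in M$. An \emph{$m$-sample} is the set of values of $m$ independent $\mu$-random elements.

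\begin{lemma}\label{lem:faithful}
For every $\delta>0$ there is $m$ such that an $m$-sample is $\delta$-faithful with probability at least $3/4$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rect} to the sets $Z(v,c)$, with $c$ marked. We obtain $\beta\leq\delta/4$ such that, for every $c\in M$, the set
\[
\Gamma_c=\bigcup\{Z(v,c)^2: D(v,c)\leq\beta\}
\]
has measure at most $\delta^2/128$. Let $C$ be a finite $\beta$-net. By Chebyshev's inequality, for large $m$ the following hold with probability at least $3/4$ for independent $x_1,\dots,x_m$:
\begin{enumerate}
\item for each $c\in C$, at most $\delta^2m^2/64$ pairs $(i,j)\in[m]^2$ have $(x_i,x_j)\in\Gamma_c$;
\item for all $c,c'\in C$, at least $(D(c,c')-\delta/4)m$ indices $i$ have $x_i\in Z(c,c')$.
\end{enumerate}
Let $X=\{x_1,\dots,x_m\}$ and suppose $v\equiv_Xv'$. Choose $c,c'\in C$ within distance $\beta$ of $v,v'$ respectively. By (1), each of $Z(v,c)$ and $Z(v',c')$ contains $x_i$ for at most $\delta m/8$ indices $i$. The set $Z(v,v')$ contains no $x_i$. So $Z(c,c')$ contains $x_i$ for at most $\delta m/4$ indices, and (2) gives $D(c,c')\leq\delta/2$. Hence $D(v,v')\leq\delta$.
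\end{proof}

Let $\Theta_\ell$ be the set of pairs $(x,y)$ for which there are $\ell$ elements that are pairwise inequivalent under both $\equiv_x$ and $\equiv_y$.

\begin{lemma}\label{lem:two}
For every $\gamma>0$ there is $\ell$ with $\mu(\Theta_\ell)\leq\gamma$.
\end{lemma}

\begin{proof}
For finite sets $X$ and $C'$, where the elements of $C'$ are pairwise inequivalent under $\equiv_X$, put
\[
\Gamma(X,C')=\bigcup\{Z(v,c)^2: v\in M,\ c\in C',\ v\equiv_Xc\}.
\]
Once $X$ and $C'$ are marked, $c$ is determined from $v$ by a fixed formula. Lemma~\ref{lem:rect} therefore gives $\delta$ such that $\mu(\Gamma(X,C'))\leq\gamma/2$ whenever $X$ is $\delta$-faithful. Take $m$ from Lemma~\ref{lem:faithful} for this $\delta$, let $C$ be a finite $1/(8m)$-net, and put $\ell=6|C|$.

Let $X$ be an $m$-sample. Order $C$ arbitrarily, and let $C_X$ consist of the first element of each class of $\equiv_X$ on $C$. Call $v$ \emph{regular} if $v\equiv_Xc$ for some $c\in C_X$. Each fixed $v$ fails to be regular with probability at most $m\cdot1/(8m)=1/8$.

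Fix $(x,y)\in\Theta_\ell$ and $\ell$ elements witnessing this. By Markov's inequality, at least half of them are regular with probability at least $3/4$. In that event, three of them are equivalent under $\equiv_X$ to the same $c\in C_X$. At most one of the three satisfies $v\equiv_xc$, and at most one satisfies $v\equiv_yc$. So one of them has $x,y\in Z(v,c)$, and $(x,y)\in\Gamma(X,C_X)$.

Thus, for each pair in $\Theta_\ell$, with probability at least $1/2$ the sample is $\delta$-faithful and the pair lies in $\Gamma(X,C_X)$. Fubini's theorem gives $\mu(\Theta_\ell)/2\leq\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reps}]
Given $\delta$, take $m$ from Lemma~\ref{lem:faithful}, and take $\ell$ from Lemma~\ref{lem:two} with $\gamma=1/(4m^2)$. With probability at least $1/4$, two independent $m$-samples $X,Y$ are both $\delta$-faithful and satisfy $(X\times Y)\cap\Theta_\ell=\emptyset$. Fix such $X$ and $Y$.

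No infinite set is pairwise inequivalent under both $\equiv_X$ and $\equiv_Y$. Indeed, label each pair from such a set by some $(x,y)\in X\times Y$ for which it is inequivalent under both $\equiv_x$ and $\equiv_y$. Ramsey's theorem would put one of these labels in $\Theta_\ell$. Hence a greedy choice stops at a finite maximal set $C$ of elements that are pairwise inequivalent under both relations.

By maximality, every $v$ is equivalent to an element of $C$ under $\equiv_X$ or under $\equiv_Y$. Let $v^*$ be the unique $c\in C$ with $c\equiv_Xv$ if there is one, and otherwise the unique $c\in C$ with $c\equiv_Yv$. This rule is a fixed formula with colors for $X$, $Y$ and $C$. Faithfulness gives $D(v,v^*)\leq\delta$.
\end{proof}

\section{Separating graphs}\label{sec:sep}

For a weighted graph $G$, let $p_d(G)$ be the measure of the set of ordered pairs of vertices, not necessarily distinct, at distance at most $d$.

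\begin{lemma}\label{lem:step}
For each $d\geq0$ there is a symmetric irreflexive colored formula $\chi_d(u,v)$ with the following property. For every tame class $\CC$ of weighted graphs and every $\eps>0$, there are $\eta>0$ and $k$ such that each $G\in\CC$ with $p_d(G)\leq\eta$ has a coloring under which $\chi_d$ defines a $k$-flip $H$ of $G$ with $p_{d+1}(H)\leq\eps$.
\end{lemma}

\begin{proof}
Put $r=\lfloor d/2\rfloor$. Let $S(u)$ be the ball $B(u)$ of radius $r$ around $u$, and let $N(v)$ be the neighborhood of $v$. Let $\rho$ be the formula constructed from these in Theorem~\ref{thm:reps}, and let $W$ be one more color. Write $u\in K(v)$ for the formula
\[
W(v)\wedge\exists c\,\bigl(\rho(v,c)\wedge u\in N(c)\bigr).
\]
The formula $\chi_d$ complements the adjacency of distinct vertices $u,v$ exactly when $u\in K(v)$ or $v\in K(u)$.

Suppose that the conclusion fails for $\CC$ and $\eps$. For each $n$ take a counterexample with $\eta=1/n$ and $k=n$, and let $G$ be their ultraproduct. Then $p_d(G)$ is infinitesimal. By transfer, it suffices to find a coloring under which $\chi_d$ defines a flip $H$ of $G$ with finitely many internal parts and $p_{d+1}(H)\leq\eps$. Any two vertices of $B(u)$ are at distance at most $d$, so $S$ is thin and Section~\ref{sec:reps} applies.

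The sets
\[
T(v)=B(v)\cup\sh\bigl(N(v)\sd K(v)\bigr)
\]
are given by a fixed colored formula. By Lemma~\ref{lem:rect}, choose $\delta$ such that $\mu(\bigcup_vT(v)^2)\leq\eps/2$ under every coloring with $\mu(T(v))\leq2\delta$ for all $v$. Take the coloring given by Theorem~\ref{thm:reps} for $\delta$, and put
\[
W=\{v:\mu(\sh(N(v)))>\delta\}.
\]
Now $K(v)=N(v^*)$ for $v\in W$, and $K(v)=\emptyset$ otherwise. In both cases $\mu(T(v))\leq2\delta$. Only finitely many sets occur as $K(v)$. Classifying each vertex $u$ by $K(u)$ and by its membership in these sets shows that $H$ is a flip with finitely many internal parts.

Call $x$ \emph{typical} if, in $G$, its ball of radius $d$ has measure at most $\delta$ and it lies in no $B(v^*)$. The other vertices form a null set. Let $x$ be typical. Then:
\begin{enumerate}
\item[(a)] No vertex within distance $d-r-1$ of $x$ in $G$ lies in $W$. Indeed, for such a vertex $u$, the set $\sh(N(u))$ lies within distance $d$ of $x$.
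\item[(b)] The ball of radius $r$ around $x$ in $H$ is $B(x)$. Indeed, let $u$ be within distance $r-1$ of $x$ in $G$. Then $K(u)=\emptyset$ by (a), and $u$ lies in no $K(v)$ because $x\notin B(v^*)$. So $u$ has the same neighbors in $G$ and $H$.
\end{enumerate}
Let $x,y$ be typical and at distance at most $d+1$ in $H$. It remains to show that they lie in a common set $T(v)$.

Suppose $d=2r$. If some $v$ lies in $B(x)\cap B(y)$, then $x,y\in T(v)$. Otherwise, by (b), $H$ has an edge $uv$ with $u\in B(x)$ and $v\in B(y)$. Thus $x\in T(u)$ and $y\in T(v)$. If $x\notin T(v)$ and $y\notin T(u)$, then
\[
u\in K(v)\iff uv\in E(G)\iff v\in K(u),
\]
and $uv$ is not an edge of $H$. So one of $T(u)$ and $T(v)$ contains both $x$ and $y$.

Suppose $d=2r+1$. Choose $v$ within distance $r+1$ of both $x$ and $y$ in $H$. If $v\in B(x)$, then $x\in T(v)$. Otherwise, by (b), $v$ is adjacent in $H$ to some $u\in B(x)$. By (a) we have $K(u)=\emptyset$, so this adjacency means that $u\in N(v)\sd K(v)$. Again $x\in T(v)$. By symmetry, $y\in T(v)$.
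\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\CC$ be tame, and fix $r$ and $\eps$. Let $\CC_0$ consist of the induced subgraphs $G[L]$ with $G\in\CC$ and $\mu(L)\geq\eps$, weighted by $\mu$ conditioned on $L$. It is tame, since a formula can be relativized to the marked set $L$ at the cost of a factor $\eps$ in $\alpha$. Let $\CC_{d+1}$ consist of all graphs defined by $\chi_d$ in colorings of members of $\CC_d$, with the same vertices and weights. By substitution of formulas, each $\CC_d$ is tame.

Put $\eta_{2r}=\eps^2$. For $d=2r-1,\dots,0$, obtain $\eta_d$ and $k_d$ from Lemma~\ref{lem:step} applied to $\CC_d$ and $\eta_{d+1}$. Given $G\in\CC$, let $L$ be the set of vertices of weight at most $\eps\eta_0$. There are at most $1/(\eps\eta_0)$ other vertices, and we isolate them by a flip. If $\mu(L)<\eps$, we are done. Otherwise $G[L]\in\CC_0$ and $p_0(G[L])\leq\eta_0$. Applying the lemma $2r$ times gives a $(k_0\cdots k_{2r-1})$-flip $H$ of $G[L]$ with $p_{2r}(H)\leq\eps^2$. Each ball of radius $r$ in $H$ then has measure at most $\eps$. Together with the isolated vertices, this is the required flip of $G$.

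Conversely, suppose that $\CC$ is separable and also wild, as witnessed by $\psi$ and $\alpha$. Take $r$ from Fact~\ref{fact:local}, then $k$ from Definition~\ref{def:sep} with $\eps=\alpha^2/4$, and then $K$ from Fact~\ref{fact:local}. Apply Definition~\ref{def:wild} to the graph $F_n$ of Fact~\ref{fact:graphon}(2), obtaining $G$ and $C_1,\dots,C_n$. Let $H$ be a $k$-flip of $G$ as in Definition~\ref{def:sep}. Choose a measure $\nu\leq\mu$ supported on $\bigcup_iC_i$ with $\nu(C_i)=\alpha/n$ for all $i$.

For any parts $A,B$ of the partition in Fact~\ref{fact:local}, each of $\psi$ and $\neg\psi$ defines a subset of $A\times B$ of $\nu^{\otimes2}$-measure $\nu(A)\nu(B)/2+o(1)$. One of these two subsets consists of pairs at distance at most $r$ in $H$. Summing over $A$ and $B$, such pairs have measure at least $\alpha^2/2-o(1)$. But those on the diagonal have measure at most $\alpha^2/n$, and the others have measure at most $\eps=\alpha^2/4$. For large $n$ this is a contradiction.
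\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sparse}]
By Theorem~\ref{thm:main}, we must compare quasi-residuality with separability. The first implies the second, since boundedly many vertices can be isolated by a flip.

For the converse fix $r$ and $\eps$. We may assume $|G|\geq1/\eps$, as otherwise all vertices can be deleted. Take a $k$-flip $H$ in which all balls of radius $3r$ have at most $\eps|G|$ vertices. Delete the parts with fewer than $4t+2$ vertices. For each other part $Y$, delete all vertices adjacent in $G$ to more than half of $Y$. Each such vertex is completely adjacent to at least a $4^{-t}$ fraction of the $t$-subsets of $Y$, so there are fewer than $t4^t$ of them.

Let $uv$ be an edge of $G$ between remaining vertices, in parts $X$ and $Y$ respectively. If it is not an edge of $H$, then the pair $X,Y$ was flipped. In $H$, the vertex $u$ then has at least $2t$ neighbors in $Y$, and $v$ has at least $2t$ neighbors in $X$. As $G$ has no $K_{t,t}$, these two sets intersect or are joined by an edge of $H$. So $u$ and $v$ are at distance at most $3$ in $H$. Every remaining ball of radius $r$ therefore lies in a ball of radius $3r$ in $H$.
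\end{proof}

\section{Constructing the limit}\label{sec:limit}

We now prove Theorem~\ref{thm:limit}. All finite structures in this section carry the uniform measure.

\begin{lemma}\label{lem:boxes}
Condition (3) of Theorem~\ref{thm:limit} implies condition (2).
\end{lemma}

\begin{proof}
Suppose that (2) fails for $\varphi(x_1,\dots,x_p)$ and $\eps$. Take a colored counterexample $\MM_n$ for each $k=n$, and let $\MM$ be their ultraproduct. We have $|M_n|>n$, as otherwise the partition into singletons would do. So equality is a thin relation on $\MM$. By transfer, it suffices to find a suitable finite internal partition of $M$.

Put $\eta=\eps/(8p^2)$ and $q=p-1$, and write $A(\bar y)=\{x:\varphi(x,\bar y)\}$ for $\bar y\in M^q$. Fix $i\leq q$, and fix and mark all coordinates of $\bar y$ other than $y_i$. Apply Lemma~\ref{lem:tb} with $S$ equality and $N(y_i)=A(\bar y)$. It splits $M$ into finitely many internal classes such that moving $y_i$ within a class changes $A(\bar y)$ by measure at most $\eta$. The number of classes can be bounded by some $K$ independent of the fixed coordinates. Otherwise saturation would give one choice of them with infinitely many sets at pairwise distance greater than $\eta/2$, contradicting Lemma~\ref{lem:tb}.

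Choose integers $m_1,\dots,m_q$ with $m_1\cdots m_{i-1}K/m_i\leq\eta$. Take $m_i$-samples $Y_i$ and a random tuple $\bar y$, all independent. For $(b_1,\dots,b_{i-1})\in Y_1\times\dots\times Y_{i-1}$, consider the classes obtained by fixing $b_1,\dots,b_{i-1},y_{i+1},\dots,y_q$. The class of $y_i$ misses $Y_i$ with probability at most $K/m_i$, since $s(1-s)^{m}\leq1/m$ for $s\in[0,1]$. So, except with probability $q\eta$, we can move the coordinates of $\bar y$ into the samples one at a time. We then reach $\bar b\in Y_1\times\dots\times Y_q$ with $\mu(A(\bar y)\sd A(\bar b))\leq q\eta$.

Fix samples for which the exceptional tuples $\bar y$ have measure at most $q\eta$. Then $\varphi(\MM)$ is within $2p\eta$ of an internal set all of whose sections in the first coordinate are among the finitely many sets $A(\bar b)$. Repeat this for each of the $p$ coordinates, and let $\mathcal P$ be the partition generated by all the sets obtained.

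Let $f$ be the indicator function of $\varphi(\MM)$, and let $E_i$ average over the parts of $\mathcal P$ in coordinate $i$. Each $E_i$ is a contraction of $L^1$ and fixes a function within $2p\eta$ of $f$. Hence $\|f-E_if\|_1\leq4p\eta$, and
\[
\|f-E_1\cdots E_pf\|_1\leq4p^2\eta=\eps/2.
\]
The function $E_1\cdots E_pf$ is constant on products of parts. Rounding it to $\{0,1\}$ at most doubles the error.
\end{proof}

\begin{lemma}\label{lem:modeling}
Condition (2) of Theorem~\ref{thm:limit} implies condition (1).
\end{lemma}

\begin{proof}
Let $(\MM_n)$ be an \FO-convergent sequence of unary expansions. We may pass to subsequences. If the sizes are constant on a subsequence, its ultraproduct is a finite limit. So assume $|M_n|\to\infty$, and enumerate the formulas with free variables as $\varphi_1,\varphi_2,\dots$.

By (2), each $M_n$ has successively finer partitions $\mathcal P_{n,1},\mathcal P_{n,2},\dots$ such that, for $i\leq j$, the set $\varphi_i(\MM_n)$ is within $2^{-j}$ of a union of products of parts of $\mathcal P_{n,j}$. We may assume that these parts have at most $2^{-j}|M_n|+1$ elements. Allowing empty parts, label them by a finite set $\Lambda_j$, so that neither $\Lambda_j$ nor the refinement map $\Lambda_{j+1}\to\Lambda_j$ depends on $n$. After passing to a subsequence and renumbering, we have:
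\begin{itemize}
\item the measure of the part with any given label converges as $n\to\infty$;
\item for $i\leq j\leq n$, the labels of the products approximating $\varphi_i(\MM_n)$ at level $j$ do not depend on $n$;
\item the vector of measures of the parts of $\mathcal P_{n,n}$ is within $2^{-n}$, in $\ell^1$, of the limit vector on $\Lambda_n$, and its parts with positive limit are nonempty.
\end{itemize}

Choose nested partitions $\mathcal I_j$ of $[0,1)$ into half-open intervals, labeled by $\Lambda_j$, whose lengths are the limiting measures. These lengths are at most $2^{-j}$. Let $g_n\colon[0,1)\to M_n$ be a step function spreading each nonempty interval of $\mathcal I_n$ evenly over the part with the same label. It sends Lebesgue measure $\lambda$ to within $2^{-n}$ of the uniform measure.

Suppose that $\varphi=\varphi_i$ has $p$ free variables, and let $X_n\subseteq[0,1)^p$ be the preimage of $\varphi(\MM_n)$ under $g_n$. Let $Y_j$ be the union of the products of intervals of $\mathcal I_j$ whose labels approximate $\varphi$. For $i\leq j\leq n$,
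\[
\lambda^{\otimes p}(X_n\sd Y_j)\leq2^{-j}+p2^{-n}.
\]
Comparing $X_n$ and $X_{n+1}$ with $Y_n$ gives $\sum_n\lambda^{\otimes p}(X_n\sd X_{n+1})<\infty$. By the Borel--Cantelli lemma, the sets $X_n$ converge almost everywhere to a Borel set $X$, whose measure is $\lim_n\langle\varphi,\MM_n\rangle$.

Let $\MM$ be an ultraproduct of the $\MM_n$, and let $g(t)\in M$ be the class of $(g_n(t))_n$. Distinct points eventually lie in distinct intervals, so $g$ is injective. By \L o\'s's theorem, the preimage of $\varphi(\MM)$ under $g$ agrees with $X$ almost everywhere. It is therefore Lebesgue measurable and has the required measure.

Finally, fix a set $R\subseteq[0,1)$ of measure zero and cardinality $2^{\aleph_0}$. The complement of $g([0,1)\setminus R)$ in $M$ also has cardinality $2^{\aleph_0}$. Redefine $g$ on $R$ so that it becomes a bijection, and use it to transport $\MM$ to $[0,1)$. Each of the preimages above changes only by a set of measure zero, and sentences have their limiting truth values. This is the desired Lebesgue modeling.
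\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Lemmas~\ref{lem:boxes} and~\ref{lem:modeling}, it remains to show that a wild class satisfies the last assertion and violates (1). Let $\psi$ and $\alpha$ witness wildness. Given a graphon, take graphs $F_n$ converging to it and apply Definition~\ref{def:wild}, obtaining colored structures $\MM_n$. Shrink the sets $C_i$ to have exactly $\lceil\alpha|M_n|/n\rceil$ elements each, and mark their union $A$. By Fact~\ref{fact:graphon}(1), the graphs defined by $\psi$ on $A$ converge to the given graphon.

Do this for the constant graphon $1/2$, and pass to an \FO-convergent subsequence. In a Lebesgue modeling that is its limit, $A$ would have measure at least $\alpha$. On $A$, with the normalized measure, $\psi$ would define a symmetric $\{0,1\}$-valued kernel with edge density $1/2$ and $4$-cycle density $1/16$. This contradicts Fact~\ref{fact:graphon}(3).
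\end{proof}

\section{Concluding remarks}\label{sec:conc}

Theorem~\ref{thm:limit} holds in every countable signature, while Theorem~\ref{thm:main} describes tameness combinatorially only for graphs. For relations of higher arity we expect the following description.

\begin{conjecture}
A class $\CC$ of finite structures in a finite relational signature is tame if and only if, for all $r$ and $\eps>0$, there is a finite relational signature $\tau$ with the following property. Each $\MM\in\CC$ is quantifier-free definable in a $\tau$-structure on the same domain whose Gaifman graph has no ball of radius $r$ with more than $\max(1,\eps|M|)$ elements.
\end{conjecture}

Our construction also leaves the definable sets uncontrolled on a set of measure zero. By Theorem~\ref{thm:limit}, any obstruction to a Borel modeling for a tame class must come from these exceptional tuples. It would be interesting to know which further conditions on the flips of Theorem~\ref{thm:main} allow the exceptional tuples to be handled in a Borel way.

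\end{document}
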